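\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\rise}{rise}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A short count of permutations by congruence class of major index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m_n^{k,l}(i,j)$ be the number of permutations $\pi$ of $n$ letters with
$\maj\pi\equiv i\pmod k$ and $\maj\pi^{-1}\equiv j\pmod l$, where $\maj$ is
the major index. We give a short, self-contained proof of the known formula
$$
m_n^{k,l}(i,j)=\frac{n!}{kl}
$$
for coprime $k,l\le n$. The same argument yields the extension, due to
Barcelo, Sagan, and Sundaram, to moduli with a common factor. The method is to
replace permutations by words and cut the words into blocks. The only tools
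are geometric series and averaging over roots of unity.
\end{abstract}

\section{Introduction}

Write $S_n$ for the set of permutations of $\{1,2,\ldots,n\}$. A
\emph{descent} of $\pi=a_1a_2\ldots a_n\in S_n$ is an index $i<n$ with
$a_i>a_{i+1}$, and the \emph{major index} $\maj\pi$ is the sum of the
descents. For positive integers $k,l$ and integers $i,j$, put
$$
m_n^{k,l}(i,j)=\#\{\pi\in S_n\ :\ \maj\pi\equiv i\ (\mathrm{mod}\ k),\quad
\maj\pi^{-1}\equiv j\ (\mathrm{mod}\ l)\}.
$$
The purpose of this note is to simplify the proof of the following result,
which is the main theorem of Barcelo, Sagan, and Sundaram~\cite{bss}.

\begin{theorem}\label{main}
If $k,l\le n$ and $\gcd(k,l)=1$, then for all $i,j$,
$$
m_n^{k,l}(i,j)=\frac{n!}{kl}.
$$
\end{theorem}

Earlier proofs are of two kinds. The bijective proof in~\cite{bss} first uses
the Foata--Sch\"utzenberger theorem~\cite{fs} to exchange one of the major
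indices for the inversion number. It then needs a one-statistic version of the
theorem, a rotation map for the case $k=n$, and an induction based on
shuffles.

The algebraic proof, given by Barcelo, Maule, and Sundaram~\cite{bms}, quotes
results of Gordon~\cite{gor} and Roselle~\cite{ros} concerning the polynomials
$$
A_n(q,t)=\sum_{\pi\in S_n}q^{\maj\pi}\,t^{\maj\pi^{-1}}.
$$
The work in this approach has two stages. With
$(q)_n=(1-q)(1-q^2)\cdots(1-q^n)$, one first establishes the identity
\begin{equation}\label{product}
\sum_{n\ge0}\frac{A_n(q,t)}{(q)_n(t)_n}\,z^n
=\prod_{i,j\ge0}\frac1{1-zq^it^j}.
\end{equation}
One then extracts the values of $A_n$ at roots of unity, where the denominators
on the left vanish. Adin, Gessel, and Roichman~\cite[Section 4]{agr} carry out
the second stage by taking logarithms and reducing modulo a cyclotomic
polynomial. Barcelo, Reiner, and Stanton~\cite{brs} relate these values to the
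invariant theory of reflection groups.

We need neither~\eqref{product} nor the Foata--Sch\"utzenberger theorem. Our
starting point is MacMahon's sorting argument, which is also the first step in
the usual proof of~\eqref{product}. It shows that $A_n(q,t)/(q)_n$ is a
generating function for words. When $t^b=1$, cutting the words after every
$b$th letter factors this series into series of the same kind for lengths at
most $b$. The factors never have to be evaluated, because their denominators
alone force all the zeros of $A_n$ that the theorem requires. Unlike the proof
in~\cite{bss}, this does not produce bijections between the congruence
classes. It does give their generalization with no further work.

\begin{theorem}\label{general}
If $\gcd(k,l)=1$ and $d$ is a positive integer with $kd,ld\le n$, then for all
$i,j$,
$$
m_n^{kd,ld}(i,j)=\frac{m_n^{d,d}(i,j)}{kl}.
$$
\end{theorem}

The condition $kd,ld\le n$ is left implicit in the preprint version
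of~\cite{bss}, whose proof uses it. It cannot be dropped: for $n=d=k=2$, $l=1$,
and $i=j=0$, the right side equals $1/2$.

Section~\ref{prelim} passes from permutations to words, and
Section~\ref{proofs} proves both theorems. No result from the literature is
assumed, so all citations are for attribution.

\section{Preliminaries}\label{prelim}

The average of $\zeta^m$ over the complex $k$th roots of unity $\zeta$ is $1$
if $k$ divides $m$, and $0$ otherwise. Applying this to each of the two
congruences defining $m_n^{k,l}(i,j)$ gives, for any positive $k$ and $l$,
\begin{equation}\label{filter}
kl\,m_n^{k,l}(i,j)
=\sum_{\zeta^k=1}\ \sum_{\eta^l=1}\zeta^{-i}\eta^{-j}A_n(\zeta,\eta).
\end{equation}

Let $\N=\{0,1,2,\ldots\}$. For a word $w=w_1w_2\ldots w_n\in\N^n$, set
$$
|w|=w_1+\cdots+w_n
\qquad\text{and}\qquad
\rise w=\sum_{w_i<w_{i+1}}i.
$$
Define
$$
W_n(q,t)=\sum_{w\in\N^n}q^{|w|}\,t^{\rise w}.
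$$
This is a formal power series in $q$ whose coefficients are polynomials in
$t$, so any complex number may be substituted for $t$. As usual,
$W_0=A_0=(q)_0=1$.

The next lemma is classical, and its proof is MacMahon's sorting argument. See
Knuth~\cite[Section 5.1.1]{knu} and Garsia and Gessel~\cite{gg} for the method,
and Santos~\cite[Section 3]{san} for a recent account that keeps track of
$\maj\pi^{-1}$.

\begin{lemma}\label{sort}
For all $n$ we have $W_n(q,t)=A_n(q,t)/(q)_n$.
\end{lemma}

\begin{proof}
Given $w\in\N^n$, let $\pi(w)=a_1\ldots a_n$ list the positions $1,\ldots,n$ so
that $w_{a_1}\ge\cdots\ge w_{a_n}$, with the positions of equal letters taken
in increasing order. An index $i$ is a descent of $\pi(w)^{-1}$ exactly when
$i+1$ is listed before $i$, that is, when $w_i<w_{i+1}$. Thus
$\rise w=\maj\pi(w)^{-1}$.

Now fix $\pi=a_1\ldots a_n$, and describe $w$ by its gaps
$g_i=w_{a_i}-w_{a_{i+1}}$ for $i<n$ and $g_n=w_{a_n}$. Since
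$w_{a_i}=g_i+\cdots+g_n$, the gaps determine $w$, and
$|w|=g_1+2g_2+\cdots+ng_n$. The words with $\pi(w)=\pi$ correspond exactly to
the integer vectors $(g_1,\ldots,g_n)$ with $g_i\ge1$ at the descents of $\pi$
and $g_i\ge0$ elsewhere. Summing one geometric series for each gap gives
$$
\sum_{w\,:\,\pi(w)=\pi}q^{|w|}=\frac{q^{\maj\pi}}{(q)_n}.
$$
Multiply by $t^{\maj\pi^{-1}}$ and sum over $\pi$.
\end{proof}

For example, $w=203201$ has $\pi(w)=314625$ and gaps $(1,0,1,1,0,0)$. Here
$|w|=1+3+4$, while $\rise w$ and $\maj\pi(w)^{-1}$ both equal $2+5$.

\section{Proof of Theorem~\ref{main}}\label{proofs}

The following lemma removes the unwanted terms from~\eqref{filter}. The root
of unity $1$ is allowed, and has order $1$.

\begin{lemma}\label{zero}
If $\zeta$ and $\eta$ are roots of unity whose orders are different and at
most $n$, then $A_n(\zeta,\eta)=0$.
\end{lemma}

\begin{proof}
Let $\eta$ have order $b$ and let $\zeta$ have order $c$. Replacing $\pi$ by
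$\pi^{-1}$ shows that $A_n(q,t)=A_n(t,q)$, so we may assume $b<c$. Write
$n=sb+r$ with $0\le r<b$.

If $u$ is a word of length $b$ and $v$ is any word, then their concatenation
satisfies
$$
\rise(uv)\equiv\rise u+\rise v\pmod b,
$$
because the junction contributes $0$ or $b$, and every position in $v$ is
shifted by $b$. Also $|uv|=|u|+|v|$. A word of length $n$ consists of $s$
arbitrary words of length $b$ followed by an arbitrary word of length $r$, and
so
\begin{equation}\label{cut}
W_n(q,\eta)=W_b(q,\eta)^s\,W_r(q,\eta).
\end{equation}
Applying Lemma~\ref{sort} and clearing denominators, we obtain
$$
(q)_b^{\,s}\,(q)_r\,A_n(q,\eta)=(q)_n\,A_b(q,\eta)^s\,A_r(q,\eta).
$$
Both sides are polynomials in $q$, so we may put $q=\zeta$. Since
$r<b<c\le n$, the products $(\zeta)_b$ and $(\zeta)_r$ are nonzero, while
$(\zeta)_n=0$. Hence $A_n(\zeta,\eta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
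In~\eqref{filter}, the orders of $\zeta$ and $\eta$ divide $k$ and $l$,
respectively. They are therefore at most $n$, and they are equal only when
$\zeta=\eta=1$. By Lemma~\ref{zero}, the sum reduces to $A_n(1,1)=n!$.
\end{proof}

When the moduli have a common factor, more terms survive, but the reasoning is
unchanged.

\begin{proof}[Proof of Theorem~\ref{general}]
Use~\eqref{filter} with moduli $kd$ and $ld$. By Lemma~\ref{zero}, a term can be
nonzero only if $\zeta$ and $\eta$ have the same order, which must then divide
$\gcd(kd,ld)=d$. Therefore
$$
kld^2\,m_n^{kd,ld}(i,j)
=\sum_{\zeta^d=1}\ \sum_{\eta^d=1}\zeta^{-i}\eta^{-j}A_n(\zeta,\eta)
=d^2\,m_n^{d,d}(i,j),
$$
where the last step is~\eqref{filter} with both moduli equal to $d$.
\end{proof}

The statement of Lemma~\ref{zero} is not new. It is a consequence of the
root-of-unity evaluations that go back to Gordon~\cite{gor}; see
\cite[Section 4]{agr} and \cite[Section 5]{brs}. Recovering the counts from
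such evaluations is also standard~\cite{bms,brs}. The observation that a
descent at a multiple of the modulus can be ignored appears in~\cite{bms} and
underlies the shuffle decomposition in~\cite[Section 3]{bss}. Factorizations
like~\eqref{cut} are known for Hall--Littlewood
functions~\cite[Section 3]{llt} and their noncommutative
analogues~\cite{bz,hiv}. What this note contributes is the direct proof of
Lemma~\ref{zero}, in which the cut is made on words and only the denominators
are compared.

\end{document}
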